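\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{algorithm}{Algorithm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\one}{\vec 1}
\newcommand{\mA}{\mathbf A}\newcommand{\mB}{\mathbf B}\newcommand{\mE}{\mathbf E}
\newcommand{\mF}{\mathbf F}\newcommand{\mG}{\mathbf G}\newcommand{\mH}{\mathbf H}
\newcommand{\mI}{\mathbf I}\newcommand{\mJ}{\mathbf J}\newcommand{\mM}{\mathbf M}
\newcommand{\mP}{\mathbf P}\newcommand{\mQ}{\mathbf Q}\newcommand{\mR}{\mathbf R}
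\newcommand{\mS}{\mathbf S}\newcommand{\mW}{\mathbf W}\newcommand{\mX}{\mathbf X}
\newcommand{\mY}{\mathbf Y}\newcommand{\mZ}{\mathbf Z}
\newcommand{\mPi}{\mathbf\Pi}\newcommand{\mGam}{\mathbf\Gamma}
\newcommand{\ow}{\overline w}\newcommand{\oz}{\overline z}
\newcommand{\orho}{\overline\rho}
\newcommand{\hg}{\widehat g}
\newcommand{\tih}{\widetilde h}
\newcommand{\mv}{\operatorname{move}}

\title{Dense Linear Programs and Minimum Cost Flows\\
in Nearly Linear Time, without Lewis Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Brand, Lee, Liu, Saranurak, Sidford, Song and Wang proved that a linear
program with $m$ box-constrained variables and $n$ equations can be solved to
high accuracy in $\tO(mn+n^{2.5})$ time, and that minimum cost flow with
polynomially bounded data can be solved in $\tO(m+n^{1.5})$ time. We give a
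short proof of both results, with the same dependence on the accuracy and on
the size of the entries, and of the consequences for $\ell_1$-regression and
Markov decision processes.

The proof has two new ingredients. The first is an interior point method that
takes $\tO(\sqrt n)$ steps and has no weight function. It raises the barrier
weights of the constraints that come close to the Dikin ellipsoid and lets all
weights decay slowly. Its analysis is deterministic and rests on completing one
square. The second is an implementation in which a row is recomputed only when
it is sampled. This removes the data structures for Lewis weights, leverage
scores, heavy hitters, gradients and slacks. For general linear programs we use
only standard probability bounds and matrix multiplication in $O(n^{2.5})$ time.
\end{abstract}

\section{Introduction}

Let $\mA\in\R^{m\times n}$, $b\in\R^n$ and $c,\ell,u\in\R^m$. This paper is
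about the linear program
\begin{equation}\label{eq:lp}
\min\{c^\top x:\ \mA^\top x=b,\ \ell\le x\le u\}.
\end{equation}
It is minimum cost flow when $\mA$ is an incidence matrix. When $b=0$ and
$u=-\ell=\one$, its dual is $\ell_1$-regression.

Van den Brand et al.~\cite{BLL21} solved \eqref{eq:lp} in nearly linear time
for tall dense $\mA$. Their interior point method (IPM) weights the barrier by
regularized Lewis weights, an implicit function of a randomly moving primal
point. The analysis differentiates this function twice, and the implementation
maintains it through a chain of three dynamic data structures.

We show that this function is not needed. The weights can be free variables,
subject to a bound on their sum and two inequalities per row. A feedback rule
preserves these conditions, and sampling the rows in proportion to how fast they
change provides all the information that the rule needs.

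\subsection{Our Results}

We reprove Theorems 1.1--1.4 of \cite{BLL21}. Throughout, $W\ge2$ bounds the
absolute values of the input entries and $\delta\in(0,1/2]$ is the accuracy.

\paragraph{Linear Programming with Two-sided Constraints}
The main theorem is the following.

\begin{theorem}\label{thm:lp}
If \eqref{eq:lp} is feasible with value $\opt$, then in
$\tO((mn+n^{2.5})\log(W/\delta))$ time one can find, with high probability, a
vector $x$ with
\[
\ell\le x\le u,\qquad \|\mA^\top x-b\|_\infty\le\delta,\qquad
c^\top x\le\opt+\delta .
\]
\end{theorem}

In \cite{BLL21} the parameter $W$ must also bound
$\max_i(u_i-\ell_i)/\min_i(u_i-\ell_i)$. We do not need this.

\paragraph{$\ell_1$-Regression and MDPs}
The algorithm also produces a dual solution.

\begin{theorem}\label{thm:l1}
In $\tO((mn+n^{2.5})\log(W/\delta))$ time one can find, with high probability,
a vector $y$ that minimizes $\|\mA y+c\|_1$ up to an additive error $\delta$.
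\end{theorem}

\begin{theorem}\label{thm:mdp}
For a Markov decision process with states $S$, actions $A$, rewards in $[-M,M]$
and discount factor $\gamma$, a $\delta$-optimal policy can be found with high
probability in $\tO\big((|S|^2|A|+|S|^{2.5})\log\frac{M}{(1-\gamma)\delta}\big)$
time.
\end{theorem}

\paragraph{Minimum Cost Flow}
On graphs the same algorithm runs faster.

\begin{theorem}\label{thm:flow}
In a directed graph with $n$ vertices, $m$ edges, and integer costs and
capacities, a minimum cost maximum flow can be found with high probability in
$\tO(m\log W+n^{1.5}\log^2W)$ time.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{0.55\textwidth}|p{0.37\textwidth}|}\hline
\textbf{In \cite{BLL21}} & \textbf{In this paper}\\\hline
Derivatives of Lewis weights, stochastic potential analysis, nearby stable
sequence (Section 4, Appendix A) & One deterministic argument
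(Section~\ref{sec:ipm})\\\hline
Lewis weight, leverage score and slack maintenance from heavy hitters
(Section 5, Appendices C, E) & Recompute the sampled rows
(Lemmas~\ref{lem:probe} and~\ref{lem:invariant})\\\hline
Primal and gradient maintenance (Appendix D) & Store $x$ explicitly\\\hline
Inverse maintenance, quoted from \cite{BLSS20} & Proved in
Appendix~\ref{app:matrix}\\\hline
\end{tabular}
\caption{The parts of the two proofs.}
\end{table}

\subsection{Related Work}

\paragraph{Linear Programming IPMs:}
Weighted path following in $\tO(\sqrt n)$ steps is due to Lee and Sidford
\cite{LS14,LS19}, following Vaidya's use of leverage scores \cite{Vai89}. From
Lee and Sidford we take the barrier $-\log\cos x$, the mixed norm, and the idea
of steering the weights with a soft maximum. They steer towards a weight
function, as do \cite{BLSS20,BLN20,BLL21}. Raising the weights of troublesome
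constraints goes back at least to M\k{a}dry \cite{Mad13}. The update rule of
Section~\ref{sec:ipm} and its analysis appear to be new.

We know of no other proof of Theorem~\ref{thm:lp}. Later work in this line
builds on the method of \cite{BLL21}, as in \cite{BGJV25}, or drops the weights
and takes $\tO(\sqrt m)$ steps, as in \cite{JLSZ26}.

\paragraph{Minimum Cost Flow:}
The problem can now be solved in $m^{1+o(1)}$ time \cite{CKL22}. See
\cite{KMPS26} for a simplification, \cite{LW26} for one in the case of maximum
flow, and \cite{HJS26} for a combinatorial $n^{2+o(1)}$ bound. These bounds
have superpolylogarithmic overhead, so they do not imply
Theorem~\ref{thm:flow}. We do not use them.

\paragraph{Sampling and Data Structures:}
Sampled steps come from \cite{CLS19}, and the form of our sampling rates from
\cite{BLN20,BLL21}. Solvers that are correct in expectation appear in
\cite{ABH17,BLSS20}. The appendices give proofs of tools that are essentially
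known. The sampling tree is from \cite{BLL21} and the expander sampler is from
\cite{BLN20}. Our inverse maintenance combines the masking noise of \cite{LS15}
with the dyadic schedule of \cite{BLSS20,LV21}. The padding in
Lemma~\ref{lem:pad} adapts the one in \cite{BLL21}.

\subsection{Organization}
Sections~\ref{sec:prelim} and~\ref{sec:overview} contain preliminaries and an
overview. Section~\ref{sec:ipm} analyzes the IPM. Section~\ref{sec:probe} shows
how to detect changing rows, and Section~\ref{sec:path} implements the IPM.
Sections~\ref{sec:flow} and~\ref{sec:general} derive the theorems. The
appendices supply a sampler and a linear system solver, for matrices and for
graphs.

\section{Preliminaries}\label{sec:prelim}

We count operations on real numbers, including elementary functions and
sampling from the uniform and Gaussian distributions. As in \cite{BLL21}, $\tO$
hides powers of the logarithm of the dimensions and of $\log\log(W/\delta)$. We
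do not optimize these powers. High probability means $1-m^{-a}$ for any desired
constant $a$.

\paragraph{Vectors and Matrices}
Products, functions, inequalities and $O(\cdot)$ bounds of vectors are
coordinatewise. The rows of $\mA$ are $a_i^\top$, and $\mW,\mZ$ are the
diagonal matrices of the vectors $w,z$. We write $\mM\approx_\alpha\mH$ if
$e^{-\alpha}\mH\preceq\mM\preceq e^\alpha\mH$.

\paragraph{Parameters}
Let $C$ be a large constant and put
\begin{gather*}
\Lambda=\log(mW/\delta),\qquad k=\lceil C\log(m\Lambda)\rceil,\qquad
\eps=k^{-5},\\
\eta=\eps^5/\sqrt n,\qquad N=n/\eps^4,\qquad K=\eps^{-9},\qquad
L=K^2\lceil n+m/\sqrt n\rceil .
\end{gather*}
Here $\eta$ is the step size, $N$ the weight budget, $K$ an oversampling factor
and $L$ the sample size. Constants in $O(\cdot)$ do not depend on $C$. Thus
$O(1/k)$ is as small as we like, and each fixed polynomial in $m,\Lambda,k$ that
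we meet is at most $e^{k/10}$.

\paragraph{Norms}
Let $\|h\|_{\mH}^2=h^\top\mH h$, $\langle v,v'\rangle_w=\sum_iw_iv_iv_i'$,
$\|v\|_w^2=\langle v,v\rangle_w$, and
\[
\|v\|_*=\|v\|_\infty+\|v\|_w/\eps .
\]
We write $O_*(\alpha)$ for a vector whose $\|\cdot\|_*$ norm is $O(\alpha)$.
This norm is monotone in $|v|$, and $\|vv'\|_*\le\|v\|_\infty\|v'\|_*$.

\paragraph{Standard Tools}
Besides the Chernoff, Hoeffding and Pinsker inequalities, the proof of
Theorem~\ref{thm:lp} uses three facts.

\begin{fact}[Matrix Bernstein \cite{Tro12}]\label{fact:bern}
Let $\mX_j$ be independent random $n\times n$ matrices with
$0\preceq\mX_j\preceq\alpha\mI$ and $\sum_j\E\mX_j\preceq2\mI$. For $t\le1$,
$\Pr[\|\sum_j(\mX_j-\E\mX_j)\|>t]\le2n\exp(-t^2/(5\alpha))$.
\end{fact}

\begin{fact}[Johnson--Lindenstrauss \cite{Ach03}]\label{fact:jl}
Let $\mGam$ be a \emph{JL matrix}, that is, a $K\times m$ matrix of independent
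uniform entries $\pm K^{-1/2}$. For fixed $v$ we have
$\|\mGam v\|_2^2=(1\pm\eps)\|v\|_2^2$ except with probability
$2\exp(-K\eps^2/12)$.
\end{fact}

\begin{fact}[\cite{CW82}]\label{fact:mm}
Matrices of size $n\times n$ can be multiplied and inverted in $O(n^{2.5})$
time.
\end{fact}

\section{Overview of Approach}\label{sec:overview}

After padding and rescaling, \eqref{eq:lp} and its dual take the form
\begin{equation}\label{eq:core}
\opt=\max\{c^\top x:\ \mA^\top x=0,\ \|x\|_\infty\le\pi/2\}
=\min_y\ \tfrac\pi2\|c+\mA y\|_1,
\end{equation}
where $\mA$ has full column rank.

\paragraph{IPM}
Let $s=(c+\mA y)/\mu$. The central point of the barrier
$-\sum_iw_i\log\cos x_i$ satisfies $x=\arctan(s/w)$, and its duality gap is at
most $\mu\|w\|_1$. The Newton model for row $i$ is valid while $s_i$ moves by
much less than $z_i=(s_i^2+w_i^2)^{1/2}$. Let $\sqrt{\rho_i}$ be the largest
change of $s_i$ over the Dikin ellipsoid, in units of $z_i$. If $\rho\le1$, then
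$\mu$ can be reduced by a fraction of about $\|w\|_1^{-1/2}$ per step. So we
want to keep $\rho\le1$ and $\|w\|_1=\tO(n)$.

We raise the weights of rows with large $\rho_i$, guided by the potential
$\sum_i\rho_i^k/w_i$. This moves the center and changes the ellipsoid, which
could increase other entries of $\rho$. Lemma~\ref{lem:square} shows that the
net first-order effect of these changes on the potential is never harmful. The
raised rows have total weight at most $2n$, because $\sum_iw_i\rho_i=n$. A slow
decay of all weights therefore pays for the increases.

\paragraph{Data Structures}
A step changes $w$ and $z$ by relative amounts of small $\|\cdot\|_w$ norm.
Since $w\ge n/m$, these amounts sum to $O(m/\sqrt n)$ over all rows. We can
thus afford to sample each row at a rate proportional to its change. A row is
then sampled, and its estimates are recomputed, before it has drifted far. To
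treat $\rho$ in the same way we construct a random vector $\tih$ for which
$|a_i^\top\tih|/z_i$ reveals, on average, the effect of the change of the
ellipsoid on $\rho_i$.

\paragraph{Putting Everything Together}
The same sample gives an unbiased sparse update of $x$. The deviation of $x$
from $\arctan(s/w)$ is then a damped martingale, so centrality needs no
potential. There are $\tO(\sqrt n\Lambda)$ steps, and each reads
$\tO(n+m/\sqrt n)$ rows.

\section{IPM}\label{sec:ipm}

This section is deterministic and does not involve $x$. For $s\in\R^m$ and
$w\in\R^m_{>0}$ define
\[
z=\sqrt{s^2+w^2},\qquad \theta=\arctan(s/w),\qquad \mB=\mZ^{-1}\mA,\qquad
\mH=\mB^\top\mW\mB,\qquad \mG=\mB\mH^{-1}\mB^\top .
\]
Thus $\cos\theta=w/z$ and $\sin\theta=s/z$. Let $\beta_i^\top$ be the rows of
$\mB$, and put
\[
\rho_i=\mG_{ii},\qquad \mS=\operatorname{Diag}(\sin\theta),\qquad \mQ=\mG\mW,
\qquad \mPi_{ij}=\mG_{ij}^2w_j .
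\]
Primes denote values after a step.

\begin{definition}
The pair $(s,w)$ is \emph{safe} if $w\ge n/m$, $\|w\|_1\le N$ and $\rho\le1$.
Estimates $\ow,\oz,\orho$ are \emph{accurate} if $|\log(\ow/w)|$,
$|\log(\oz/z)|$ and $|\orho-\rho|$ are at most $k^2\eps$.
\end{definition}

\begin{algorithm}[\textsc{ShortStep}]\label{alg:step}
The input is a safe pair $(s,w)$ with accurate estimates.
\begin{enumerate}[nosep]
\item Let $I=\{i:\orho_i\ge2/3\}$. Let $\chi_i=1$ if $\ow_i\ge2n/m$, and
$\chi_i=0$ otherwise.
\item Let $g_i=\min\{\eps,\ \tau\orho_i^{\,k}/\ow_i^2\}$ on $I$ and $g_i=0$
elsewhere. Here $\tau$ is the largest power of two in $[2^{-k},2^k]$ for which
$\|g\|_{\ow}\le\eps^2$.
\item Take any $h\in\R^n$ such that $d=\mB h$ satisfies
$\|d-\mQ\mS g\|_*\le k^2\eps^2$.
\item Set $w'=w\exp(g-\eta\chi)$ and $s'=(1+\eta)s+\mA h$.
\end{enumerate}
\end{algorithm}

The value $\tau=2^{-k}$ is always admissible, since
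$\orho^{\,k}/\ow^2=O(m^2)$. The goal of this section is the following lemma.

\begin{lemma}[Safety]\label{lem:safe}
Start from a safe pair with $\rho\le0.7$ and apply \textsc{ShortStep} at most
$e^{k/10}$ times. Then every pair obtained is safe.
\end{lemma}

\subsection{Analysis Tools and Setup}

\begin{lemma}\label{lem:ops}
Suppose $\rho\le1$. Then $\mQ$ and $\mPi$ are self-adjoint for
$\langle\cdot,\cdot\rangle_w$ with eigenvalues in $[0,1]$, and
$\sum_iw_i\rho_i=n$. For all $v$ and $h$,
\[
\|\mQ v\|_\infty,\ \|\mPi v\|_\infty,\ \|\mB^\top\mW v\|_{\mH^{-1}}\le\|v\|_w,
\qquad \|\mB h\|_\infty\le\|h\|_{\mH}=\|\mB h\|_w .
\]
\end{lemma}

\begin{proof}
$\mQ$ is the $w$-orthogonal projection onto the range of $\mB$. So its trace is
$n$, and $\|\mB^\top\mW v\|_{\mH^{-1}}=\|\mQ v\|_w\le\|v\|_w$. By
Cauchy--Schwarz, $|\beta_i^\top h|\le\sqrt{\rho_i}\|h\|_{\mH}$ and
$|\mG_{ij}|\le1$. The identity $\mG\mW\mG=\mG$ gives
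$\sum_jw_j\mG_{ij}^2=\rho_i\le1$, and Cauchy--Schwarz then bounds
$\|\mQ v\|_\infty$ and $\|\mPi v\|_\infty$. The eigenvalues of $\mPi$ are
nonnegative by the Schur product theorem. They are at most $1$ because $\mPi$
has nonnegative entries and row sums $\rho_i$.
\end{proof}

For a call to \textsc{ShortStep} define
\[
\sigma=g+|d|+\eta,\qquad \Delta=\frac{w'/z'^2}{w/z^2}-1,\qquad
\mv=\Big|\log\frac{w'}w\Big|+\Big|\log\frac{z'}z\Big|+|\rho'-\rho| .
\]
We have $g=O_*(\eps)$, and hence $d=O_*(\eps)$ by Lemma~\ref{lem:ops}. Also
$\eta\sqrt N=\eps^3$. Therefore
\begin{equation}\label{eq:sigma}
\sigma=O_*(\eps)\qquad\text{and}\qquad\sigma^2+\eta=O_*(\eps^2).
\end{equation}

\begin{lemma}[Effect of a step]\label{lem:taylor}
We have
\begin{align}
\log(z'/z)&=g\cos^2\theta+d\sin\theta+O(\sigma^2+\eta),\label{eq:z}\\
(\theta'-\theta)/\cos\theta&=d-g\sin\theta+O(\sigma^2+\eta),\label{eq:theta}\\
(z'/z)^2\rho'&=\rho-\mPi\Delta+O(\mPi(\Delta^2)).\label{eq:rho}
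\end{align}
In particular $\Delta=O(\sigma)$, $\mH'\approx_{O(\eps)}\mH$, and
$\mv=O(\sigma+\mPi|\Delta|)=O(\eps)$.
\end{lemma}

\begin{proof}
In each coordinate $w+\mathrm is=ze^{\mathrm i\theta}$. Since
$w'-w=w(g+O(g^2+\eta))$ and $s'-s=zd+\eta s$,
\[
\frac{w'+\mathrm is'}{w+\mathrm is}
=1+g\cos^2\theta+d\sin\theta+O(g^2+\eta)
+\mathrm i\cos\theta\,\big(d-g\sin\theta+O(g^2+\eta)\big),
\]
where the $O(\cdot)$ terms are real. Taking the modulus and the argument gives
\eqref{eq:z} and \eqref{eq:theta}, and so $\Delta=O(\sigma)$. Next,
$\mH'=\mH+\mE$ with $\mE=\mB^\top\mW\operatorname{Diag}(\Delta)\mB$, and
\[
\mH'^{-1}=\mH^{-1}-\mH^{-1}\mE\mH^{-1}+\mH^{-1}\mE\mH'^{-1}\mE\mH^{-1}.
\]
Evaluate these quadratic forms at $\beta_i$. The first three give
$(z_i'/z_i)^2\rho_i'$, $\rho_i$ and $(\mPi\Delta)_i$. If $G_i$ is the $i$th
column of $\mG$, the last gives
$\|\mB^\top\mW(\Delta G_i)\|_{\mH'^{-1}}^2\le2\|\Delta G_i\|_w^2
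=2(\mPi(\Delta^2))_i$.
\end{proof}

\subsection{Potential Function Analysis}

Substitute $d=\mQ\mS g$ in Lemma~\ref{lem:taylor}. To first order, $\log z$
increases by the vector $\zeta$ of the next lemma and $\log\rho$ decreases by
$\kappa$. The lemma says that raising weights does not increase $\log\rho$ on
average over the raised rows.

\begin{lemma}[Key inequality]\label{lem:square}
Suppose $\rho\le1$. Let $g\ge0$ be supported on a set $I$ on which
$\rho\ge1/2$. Put
\[
\zeta=g\cos^2\theta+\mS\mQ\mS g,\qquad
\kappa=2\zeta+\frac{\mPi(g-2\zeta)}{\rho}\ \text{ on }I .
\]
Then $\langle g,\kappa\rangle_w\ge0$, and $\kappa_i\ge-4\|g\|_w$ for all
$i\in I$.
\end{lemma}

\begin{proof}
We have $\zeta=\mJ g$, where $\mJ=\mI-\mS(\mI-\mQ)\mS$ is self-adjoint for
$\langle\cdot,\cdot\rangle_w$ with eigenvalues in $[0,1]$. Hence
$\langle g,\zeta\rangle_w\ge\|\zeta\|_w^2\ge\langle\zeta,\mPi\zeta\rangle_w$.
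Let $f=g/\rho$ on $I$ and $f=0$ elsewhere. Then $g\ge f/2\ge0$, and $\mPi$ has
nonnegative entries. Therefore
\begin{align*}
\langle g,\kappa\rangle_w
&=2\langle g,\zeta\rangle_w+\langle f,\mPi g\rangle_w
-2\langle f,\mPi\zeta\rangle_w\\
&\ge2\langle\zeta,\mPi\zeta\rangle_w+\tfrac12\langle f,\mPi f\rangle_w
-2\langle f,\mPi\zeta\rangle_w
=\tfrac12\langle f-2\zeta,\mPi(f-2\zeta)\rangle_w\ge0 .
\end{align*}
For the second claim, $\zeta_i\ge-\|\mQ\mS g\|_\infty\ge-\|g\|_w$ and
$\|\mPi(g-2\zeta)\|_\infty\le\|(\mI-2\mJ)g\|_w\le\|g\|_w$.
\end{proof}

\begin{lemma}[Potential drop]\label{lem:drop}
Let $p=\rho^k/w$. In each call to \textsc{ShortStep},
$\sum_{i\in I}p_i'\le\sum_{i\in I}p_i$.
\end{lemma}

\begin{proof}
On $I$ we have $\rho\ge0.6$. Let $\hg=\min\{\eps,\tau p/w\}$ on $I$ and $\hg=0$
elsewhere. The estimates are accurate, so
$g=(1+O(k^3\eps))\hg=\hg+O_*(k^3\eps^2)$. Define $\zeta,\kappa$ from $\hg$ as
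in Lemma~\ref{lem:square}; both are $O_*(\eps)$. By \eqref{eq:sigma} and
\eqref{eq:z},
\[
\log(z'/z)=\zeta+O_*(k^3\eps^2),\qquad \Delta=\hg-2\zeta+O_*(k^3\eps^2).
\]
On $I$, equation \eqref{eq:rho} and Lemma~\ref{lem:ops} now give
$\log(\rho'/\rho)=-\kappa+O_*(k^3\eps^2)$. Since $k^4\eps=1/k$, we get
\begin{equation}\label{eq:p}
p'/p-1=-\hg-k\kappa+O_*(\eps/k)\qquad\text{on }I .
\end{equation}

Call $i$ \emph{clipped} if $\hg_i=\eps$. For such $i$, the right side of
\eqref{eq:p} is at most $-\eps+O(k\eps^2)+O(\eps/k)<0$, by the second claim of
Lemma~\ref{lem:square}. If $\tau=2^k$, then $\tau p/w\ge1.2^k/N^2\ge\eps$ on
$I$. So all rows of $I$ are clipped and we are done.

Otherwise, doubling $\tau$ would violate $\|g\|_{\ow}\le\eps^2$, and so
$\|\hg\|_w\ge\eps^2/3$. On $I$, the vector $\tau p/w$ equals $\hg$ except on
clipped rows, where it is at least $\hg$ and $p'<p$. With the first claim of
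Lemma~\ref{lem:square}, this gives
\[
\tau\sum_{i\in I}(p_i'-p_i)\le\langle\hg,\ p'/p-1\rangle_w
\le-\|\hg\|_w^2+O(\eps^2/k)\,\|\hg\|_w\le0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
We use induction on the steps. A weight decreases only if $\ow_i\ge2n/m$, and
then by a factor of at most $e^\eta$. So $w'\ge n/m$.

The rows with $\chi_i=0$ have total weight at most $3n$. The rows of $I$ have
total weight at most $2\sum_iw_i\rho_i=2n$, so
$\langle g,\one\rangle_w\le\sqrt{2n}\|g\|_w=O(\eps^2\sqrt n)$. Since
$\eta N=\eps\sqrt n$,
\[
\|w'\|_1\le(1-\eta/2)N+O(\eta n)+O(\eps^2\sqrt n)\le N .
\]

Finally let $\Psi=\sum_ip_i$. Initially $\Psi\le m^2\,0.7^k$. Rows outside $I$
have $\rho_i'\le0.7$, so by Lemma~\ref{lem:drop} each step adds at most
$m^2\,0.7^k$ to $\Psi$. Hence
$\rho_i'^{\,k}\le N\Psi'\le N(1+e^{k/10})m^2\,0.7^k\le1$.
\end{proof}

\section{Detecting Changes by Sampling}\label{sec:probe}

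We want to sample row $i$ at a rate proportional to $\mv_i$. By
Lemma~\ref{lem:taylor}, the only part of $\mv$ that is not explicit is
$\mPi|\Delta|$. This section handles that part. Fix a call to
\textsc{ShortStep}.

\begin{definition}
Let $q\in\R^m_{>0}$ with $\|q\|_1\le L$. Make $L$ independent draws, each of
which returns $i$ with probability $q_i/L$, and returns nothing with the
remaining probability. The resulting \emph{$q$-sample} is the diagonal matrix
$\mR$ in which $\mR_{ii}$ is the number of draws of $i$ divided by $q_i$. Thus
$\E\mR=\mI$. A \emph{basic sample} is one with $q=K\ow$.
\end{definition}

\begin{lemma}\label{lem:sample}
Let $\mR$ be a $q$-sample with $q\ge Kw/2$, and fix $v\in\R^m$. With
probability at least $1-e^{-k^4}$,
\[
\mB^\top\mW\mR\mB\approx_{2\eps^2}\mH,\qquad
\|\mB^\top\mW(\mR-\mI)v\|_{\mH^{-1}}\le\eps^2\|v\|_*,\qquad
v^\top\mW\mR v\le2\eps^2\|v\|_*^2 .
\]
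\end{lemma}

\begin{proof}
Assume $\|v\|_*=1$, so $\|v\|_w\le\eps$. The vectors
$\psi_i=(\mH^{-1/2}\beta_i,v_i)\in\R^{n+1}$ satisfy $\|\psi_i\|_2^2\le2$ and
$\sum_iw_i\psi_i\psi_i^\top\preceq2\mI$. A draw of $i$ contributes
$(w_i/q_i)\psi_i\psi_i^\top\preceq(4/K)\mI$. By Fact~\ref{fact:bern},
$\|\sum_iw_i(\mR_{ii}-1)\psi_i\psi_i^\top\|\le\eps^2$ with the stated
probability. The three claims are read off from the blocks of this matrix.
\end{proof}

\begin{algorithm}[\textsc{Probe}]\label{alg:probe}
The input is a matrix $\mM\approx_{2\eps^2}\mH$.
\begin{enumerate}[nosep]
\item Draw independent basic samples $\mR_0,\dots,\mR_k$ and uniform signs
$\gamma\in\{\pm1\}^m$.
\item Let $r=\mB^\top(\mW\mR_0)^{1/2}(|\Delta|\gamma)$ and $h_0=0$.
\item For $j=1,\dots,k$ let
$h_j=h_{j-1}+\mM^{-1}(r-\mB^\top\mW\mR_j\mB h_{j-1})$. Return $\tih=h_k$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:probe}
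There is an event $\mathcal E$ of probability at least $1-e^{-k^3}$ on which
$\|\tih\|_{\mH}=O(k^2\eps^2)$, and such that for all $i$
\[
(\mPi|\Delta|)_i\le2k^2\,\E\big[|\beta_i^\top\tih|\,\mathbf 1_{\mathcal E}\big]
+\eta .
\]
\end{lemma}

\begin{proof}
Let $Y=\mG(\mW\mR_0)^{1/2}\gamma$. Let $\mathcal E$ be the event that
Lemma~\ref{lem:sample} holds for every $\mR_j$ with $v=\Delta$, and that
\[
\|Y\|_\infty\le2k^2,\qquad
\|r\|_{\mH^{-1}}^2\le k^4\Delta^\top\mW\mR_0\Delta=O(k^4\eps^4).
\]
Given a good $\mR_0$, these two bounds follow from Hoeffding's inequality at
$k^2$ standard deviations, applied to each coordinate of $Y$ and of
$\mH^{-1/2}r$. So $\mathcal E$ has the stated probability. On $\mathcal E$,
each map $\mI-\mM^{-1}\mB^\top\mW\mR_j\mB$ shrinks $\|\cdot\|_{\mH}$ by at
least half. Hence $\|\tih\|_{\mH}=O(\|r\|_{\mH^{-1}})=O(k^2\eps^2)$.

Averaging over $\gamma$ and then over $\mR_0$ gives
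\[
\E[Y_i\,\beta_i^\top\mH^{-1}r]=\sum_jw_j\mG_{ij}^2|\Delta_j|=(\mPi|\Delta|)_i .
\]
Since $\mR_j$ is independent of $(\mR_0,\gamma,h_{j-1})$, we also have
\[
\E[\tih\mid\mR_0,\gamma]=\mH^{-1}r-(\mI-\mM^{-1}\mH)^k\mH^{-1}r ,
\]
and the last term has $\mH$-norm at most $e^{-k}\|r\|_{\mH^{-1}}$. Each draw
adds at most $1$ to the trace of $\mW\mR_j$. So on every outcome
$|Y_i|,\|r\|_{\mH^{-1}}\le L$ and $\|\tih\|_{\mH}\le(4L)^{k+1}\le e^{k^2}$. It
follows that
\[
(\mPi|\Delta|)_i\le\E[Y_i\,\beta_i^\top\tih]+e^{-k}L^2
\le2k^2\,\E\big[|\beta_i^\top\tih|\,\mathbf 1_{\mathcal E}\big]
+e^{k^2-k^3}L+e^{-k}L^2 .
\]
The last two terms sum to less than $\eta$.
\end{proof}

\section{Path Following}\label{sec:path}

Call $\mA$ \emph{anchored} if it comes with a set $F$ of $O(n\log m)$ rows,
forming a matrix $\mA_F$ of rank $n$, such that
$a_i^\top(\mA_F^\top\mA_F)^{-1}a_i\le1/(4m^2)$ for all $i\notin F$. Padding
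will give us this property for free. Call $\mA$ \emph{graphic} if each row has
the form $\alpha_i(e_a-e_b)^\top$ or $\pm\alpha_ie_a^\top$ with
$1/W\le\alpha_i\le W$.

\begin{theorem}\label{thm:core}
Let $\mA$ in \eqref{eq:core} be anchored. With high probability one can find
$x$ and $y$ with
\[
\|x\|_\infty\le\pi/2,\quad\|\mA^\top x\|_\infty\le\delta,\quad
c^\top x\ge\opt-\delta,\quad\tfrac\pi2\|c+\mA y\|_1\le\opt+\delta
\]
in $\tO((mn+n^{2.5})\Lambda)$ time. If $\mA$ is graphic and
$\Lambda\le m^{O(1)}$, the time is $\tO(m\Lambda+n^{1.5}\Lambda^2)$.
\end{theorem}

\subsection{Outline}

The algorithm stores $x$, $\mA^\top x$, $y$, $\mu$ and the estimates. The
weights $w$ and the vectors
\[
s=(c+\mA y)/\mu,\qquad\lambda=(x-\theta)/\cos\theta
\]
are evaluated only on sampled rows. The vector $\lambda$ measures centrality.

\begin{algorithm}[\textsc{PathFollowing}]\label{alg:path}
Start with $x=0$, $y=0$ and $\mu=4mW/\eps$. Let $w=2$ on $F$ and $w=n/m$
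elsewhere. Mark all rows. Then repeat the following.
\begin{enumerate}[itemsep=2pt]
\item\label{l:refresh} For marked $i$ set $\ow_i=w_i$ and $\oz_i=z_i$. Draw a
basic sample $\mR$ and a JL matrix $\mGam$, and let $\mM=\mB^\top\mW\mR\mB$.
For marked $i$ set $\orho_i=\|\mGam(\mW\mR)^{1/2}\mB\mM^{-1}\beta_i\|_2^2$ and
unmark $i$. Stop if $\mu\le\delta/(4N)$.
\item\label{l:newton} Draw a new basic sample $\mR$. Define $(s',w')$ by
\textsc{ShortStep} with
\[
h=\mM^{-1}(\mB^\top\mW\mR\mS g-\mA^\top x).
\]
That is, $\mu'=\mu/(1+\eta)$ and $y'=y+\mu'h$.
\item\label{l:probe} Let $\tih=\textsc{Probe}(\mM)$, and define
\[
q=K\Big(\ow+\frac1{\sqrt n}+\sqrt n\,g^2\Big)
+K\sqrt n\Big(\frac{\mA h}{\oz}\Big)^2
+K\sqrt n\Big(\frac{\mA\tih}{\oz}\Big)^2 .
\]
\item\label{l:primal} Draw a $q$-sample $\mR$, mark the rows drawn, and set
$x'=x+\mR\big(\theta'+(1-\eta)\lambda\cos\theta'-x\big)$.
\end{enumerate}
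\end{algorithm}

There are $T=\tO(\sqrt n\Lambda)$ iterations. Two data structures depend on the
type of $\mA$.
\begin{description}[itemsep=2pt]
\item[Sampler.] It is notified of changes to $\oz$. Given $h$ with
$v=\mA h/\oz\ne0$, it makes up to $L$ independent draws from a distribution
$\nu$ on $[m]$ with $\nu_i\ge\eps^3v_i^2/\|v\|_2^2$. It reports $\nu_i$ for
each $i$ drawn.
\item[Solver.] Given the current $\mM$ and a vector $r$ with
$\|r\|_{\mM^{-1}}\le e^k$, it returns $\mM^{-1}r$ up to an error of at most
$e^{-k}$ in $\|\cdot\|_{\mM}$.
\end{description}

\subsection{Correctness}

\begin{invariant}\label{inv}
After line~\ref{l:refresh}, the pair $(s,w)$ is safe, the estimates are
accurate, and
\[
\mM\approx_{2\eps^2}\mH,\qquad\|\mA^\top x\|_{\mH^{-1}}\le k\eps^3,\qquad
\|\lambda\|_\infty\le\eps .
\]
\end{invariant}

\begin{lemma}\label{lem:invariant}
With high probability, Invariant~\ref{inv} holds in every iteration. Moreover,
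in every iteration $\|q\|_1\le L/3$ and
$\|\mA h/\oz\|_2^2,\|\mA\tih/\oz\|_2^2\le m/n$.
\end{lemma}

\begin{proof}
We halt the run as soon as the invariant or one of the events used below fails.
Each event fails with probability at most $e^{-k}$, and there are at most
$e^{k/10}$ of them, so a union bound finishes the proof.

We treat solves as exact. Until the run halts, all right-hand sides have
$\mM^{-1}$-norm at most $e^k$. The errors of the solver change $h$ and $\orho$
by at most $e^{-k/2}$. The same holds for $\tih$ on $\mathcal E$, where the
iteration of \textsc{Probe} contracts. The error terms below absorb this.

\emph{Start.} Initially $|s|\le\eps w/4$, so $\|\lambda\|_\infty\le\eps/2$ and
$\mH\succeq0.49\,\mA_F^\top\mA_F$. As $\mA$ is anchored and $z\ge1/m$, rows
outside $F$ have $\rho_i\le0.7$. Rows in $F$ have $\rho_i\le1/w_i=1/2$. So the
initial pair satisfies the hypothesis of Lemma~\ref{lem:safe}.

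\emph{Safety.} The vector $\mB^\top\mW\mS g-\mA^\top x$ has $\mH^{-1}$-norm
$O(\eps^2)$. By Lemma~\ref{lem:sample} with $v=\mS g$, and since
$\mM\approx_{2\eps^2}\mH$,
\begin{equation}\label{eq:newton}
\|\mH h-\mB^\top\mW\mS g+\mA^\top x\|_{\mH^{-1}}=O(\eps^3).
\end{equation}
By Lemma~\ref{lem:ops}, this implies $\|d-\mQ\mS g\|_*=O(k\eps^2)$. So $h$ is a
legal choice in \textsc{ShortStep}, and Lemma~\ref{lem:safe} shows that
$(s',w')$ is safe.

\emph{Rates.} On $\mathcal E$, the vectors $g$, $\mA h/\oz$ and $\mA\tih/\oz$
have $\|\cdot\|_w$ norm at most $1$. Since $w\ge n/m$, their squared Euclidean
norms are at most $m/n$. Hence $\|q\|_1=O(K(N+m/\sqrt n))\le L/3$. By the
AM--GM inequality,
\begin{equation}\label{eq:rates}
q=\Omega(K\sqrt n\,\sigma^2)\qquad\text{and}\qquad
q=\Omega\big(K(\sigma+|\mB\tih|)\big).
\end{equation}

\emph{Feasibility.} Write
$\theta'+(1-\eta)\lambda\cos\theta'-x=\xi\cos\theta$. We have
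$\cos\theta'/\cos\theta=(w'/w)(z/z')=1+O(\sigma)$. So \eqref{eq:theta} and
$|\lambda|\le\eps$ give
\[
\xi=d-\mS g+O(\sigma^2+\eta+\eps\sigma)=d-\mS g+O_*(\eps^2),\qquad
\xi=O(\sigma).
\]
Now $\mA^\top x'=\mA^\top x+\mB^\top\mW\mR\xi$. By Lemma~\ref{lem:sample} with
$v=\xi$, this is within $O(\eps^3)$ of
$\mA^\top x+\mB^\top\mW(d-\mS g)$ in $\|\cdot\|_{\mH^{-1}}$. The latter is the
vector in \eqref{eq:newton}. Thus
$\|\mA^\top x'\|_{\mH'^{-1}}=O(\eps^3)\le k\eps^3$.

\emph{Centrality.} Line~\ref{l:primal} says that
\[
\lambda_i'=(1-\eta)\lambda_i+(\mR_{ii}-1)\widehat\xi_i,\qquad
\text{where }\widehat\xi=\xi\cos\theta/\cos\theta'=O(\sigma).
\]
The vector $\widehat\xi$ is fixed before $\mR$ is drawn. Since $q_i\mR_{ii}$ is
binomial with mean $q_i$, we have $\E e^{a(\mR_{ii}-1)}\le e^{a^2/q_i}$ for
$|a|\le q_i$. By \eqref{eq:rates}, $\eps^{-2}|\widehat\xi_i|\le q_i$ and
$\widehat\xi_i^{\,2}/q_i=O(1/(K\sqrt n))$. After $t$ iterations let
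$X=\lambda_i^{(t)}-(1-\eta)^t\lambda_i^{(0)}$, with the noise set to zero once
the run has halted. Conditioning on one iteration at a time gives
\[
\E e^{\pm X/\eps^2}\le
\exp\Big(O\Big(\frac1{\eps^4K\sqrt n}\Big)\sum_{j\ge0}(1-\eta)^{2j}\Big)=O(1).
\]
So $|X|\le\eps/2$, and hence $|\lambda_i^{(t)}|\le\eps$, except with
probability $O(e^{-1/(2\eps)})$.

\emph{Estimates.} By Lemma~\ref{lem:sample}, line~\ref{l:refresh} produces
$\mM\approx_{2\eps^2}\mH$. By Fact~\ref{fact:jl}, a marked row receives
$\orho_i=(1\pm\eps)\beta_i^\top\mM^{-1}\beta_i=\rho_i\pm2\eps$. It remains to
show that no row moves far while unmarked.

Condition on the history up to the end of line~\ref{l:newton}. Given $q$, row
$i$ is marked with probability at least $1-e^{-q_i}\ge\min\{1,q_i\}/2$. On
$\mathcal E$, the quantity $(\sigma_i+k^2|\beta_i^\top\tih|)/\eps$ is $O(1)$ by
Lemma~\ref{lem:probe}, and it is $O(q_i)$ by \eqref{eq:rates}. So, by
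Lemmas~\ref{lem:probe} and~\ref{lem:taylor}, row $i$ is marked with probability
\[
\Omega\Big(\frac{\sigma_i+k^2\E[|\beta_i^\top\tih|\mathbf 1_{\mathcal E}]}\eps\Big)
=\Omega\Big(\frac{\sigma_i+(\mPi|\Delta|)_i}\eps\Big)\ge\frac{c_0\mv_i}\eps
\]
for an absolute constant $c_0>0$. Starting at any fixed iteration, consider
$\exp(c_0\sum\mv_i/\eps)$, where the sum is over the iterations since then. Set
this process to zero once $i$ is marked or the run halts. It is a
supermartingale, because $(1-a)e^a\le1$. So the probability that $\sum\mv_i$
reaches $k^2\eps/2$ while $i$ is unmarked is at most $e^{-c_0k^2/2}$. Hence the
estimates stay accurate.
\end{proof}

\subsection{Initial and Final Points}

\begin{lemma}[Padding]\label{lem:pad}
The task of Theorem~\ref{thm:lp} reduces to that of Theorem~\ref{thm:core} for
an anchored matrix with $m'=m+2n$ rows, whose entries and inverse accuracy are
polynomial in $m'W/\delta$. If $\mA$ is an incidence matrix and $u-\ell\ge1$,
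the new matrix is graphic.
\end{lemma}

\begin{proof}
Let $r=b-\mA^\top(\ell+u)/2$, $V=\sum_i|c_i|(u_i-\ell_i)$, and
$D=1+\|r\|_\infty+2m'\max_i(u_i-\ell_i)\|a_i\|_2$. Add variables
$x^\pm_j\in[0,2D\pm r_j]$ for $j\in[n]$, each of cost $1+2V/\delta$. Replace the
equations by $\mA^\top x+x^+-x^-=b$. The center of the new box satisfies them.
So mapping each interval to $[-\pi/2,\pi/2]$ and negating the costs gives the
form \eqref{eq:core}. The old rows become $(u_i-\ell_i)a_i^\top/\pi$. The set
$F$ of new rows has $\mA_F^\top\mA_F\succeq(D/\pi)^2\mI$, so the matrix is
anchored.

A solution of accuracy $\delta/2$ satisfies
$c^\top x+(1+2V/\delta)\|x^++x^-\|_1\le\opt+\delta/2$, where $\opt$ is the value
of \eqref{eq:lp}. Since $c^\top x\ge\opt-V$, we get
$\|x^++x^-\|_1\le\delta/2$. Hence $x$ is as required.
\end{proof}

\begin{lemma}[Final point]\label{lem:final}
Under Invariant~\ref{inv}, there is a feasible point $x^*$ of \eqref{eq:core}
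with
\[
\tfrac\pi2\|c+\mA y\|_1-c^\top x^*\le2N\mu .
\]
With $O(\Lambda)$ solves and products with $\mA$ and $\mA^\top$, one can find a
point of $[-\pi/2,\pi/2]^m$ within $\delta/(2mW)$ of $x^*$ in every coordinate.
\end{lemma}

\begin{proof}
Repeat $x\leftarrow x-\cos\theta\cdot\mB\mM^{-1}\mA^\top x$. Each round
multiplies $\mA^\top x$ by $\mI-\mH\mM^{-1}$. So after $j$ rounds
$\|\mA^\top x\|_{\mH^{-1}}\le2^{-j}\eps^2$, and the next round moves $x$ by at
most $2^{1-j}\eps^2\cos\theta$. This remains true with the inexact solver if we
call it on $2^j\mA^\top x$ and scale back. The limit $x^*$ has
$\mA^\top x^*=0$, and it and all iterates are within $2\eps\cos\theta$ of
$\theta$. They lie in the box because $\pi/2-|\theta|\ge\cos\theta$. Finally
$|s|(\pi/2-|\theta|)\le w$ and $|s|\cos\theta\le w$, so
$\frac\pi2\|s\|_1-s^\top x^*\le2\|w\|_1\le2N$. Multiply by $\mu$.
\end{proof}

\subsection{Complexity}

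A \emph{row operation} is an inner product with a row of $\mA$ or the addition
of a multiple of a row to a vector, together with $\tO(1)$ further work.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Run \textsc{PathFollowing} and apply Lemma~\ref{lem:final}. At the end
$2N\mu\le\delta/2$, so the output is correct. We now bound the time.

\emph{Weights.} Between two markings of row $i$, the value $\chi_i$ is constant
and $g_i$ depends only on $\tau$. For each of the $2k+1$ values of $\tau$ we
record how many times it has been used up to each iteration. For each row we
keep the list of its past estimates. Then $w_i$, at the present or any past
iteration, can be computed in $\tO(1)$ time. For each $\tau$ we also maintain
$\|g\|_{\ow}^2$, which lets us choose $\tau$ in $\tO(1)$ time.

\emph{Samples.} We keep binary trees of partial sums for $\ow$ and, for each
$\tau$, for the first of the three summands of $q$. The tree for $\ow$ gives
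basic samples. For a draw in line~\ref{l:primal}, pick one of the three summands
uniformly at random. We must then return $i$ with probability $3/L$ times the
$i$th entry of that summand. For the first summand we use its tree. For a
summand $K\sqrt n\,v^2$, we draw $i$ from the sampler and keep it with
probability
\[
\frac{3K\sqrt n\,v_i^2}{L\nu_i}\le\frac{3Km}{L\eps^3\sqrt n}\le1 .
\]

\emph{Total.} The matrix $\mGam(\mW\mR)^{1/2}\mB\mM^{-1}$ takes $K$ solves, and
random signs are generated only for sampled rows. After the first iteration, at
most $L$ rows are marked at a time. So an iteration consists of $\tO(L)$ row
operations and sampler updates, two sampler queries, and $\tO(1)$ solves. The
first iteration and Lemma~\ref{lem:final} add $\tO(m\Lambda)$ row operations and
$O(\Lambda)$ solves.

A row operation costs $\tO(n)$ in general and $\tO(1)$ if $\mA$ is graphic. By
Lemmas~\ref{lem:matrixds} and~\ref{lem:graphds}, the data structures cost
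$\tO(Ln)$ and $\tO(L+n\Lambda)$ amortized time per iteration in the two cases.
Multiplying by $T=\tO(\sqrt n\Lambda)$ gives the two bounds.
\end{proof}

\section{Minimum Cost Flow}\label{sec:flow}

\begin{fact}[\cite{KP15}]\label{fact:round}
Given a fractional circulation, one can in $O(m\log m)$ time round each of its
values up or down to obtain an integral circulation of no greater cost.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
If $\log W>m$, use Orlin's $\tO(m^2)$-time algorithm \cite{Orl93}. Otherwise,
set aside loops and edges of capacity zero, which are trivial. Add an edge from
the sink to the source with capacity $\|u\|_1+1$ and cost $-\|c\|_1-1$. The task
is now to find a minimum cost circulation. Its cost $\opt$ is an integer and is
at most $0$. In the new graph let $V=\sum_e|c_e|u_e$, and let
$\delta=1/(4n(V+1))$.

Lemma~\ref{lem:pad} and the graphic case of Theorem~\ref{thm:core} give, within
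the claimed time, a vector $0\le x\le u$ of cost at most $\opt+\delta$ whose
imbalance at each vertex is at most $\delta$. Route the imbalances to and from a
new vertex, along new edges of cost $V+1$. This gives a circulation of cost less
than $\opt+1$. Round it by Fact~\ref{fact:round}. An integral circulation that
uses a new edge costs at least $1$, so the result uses none. Its cost is an
integer below $\opt+1$, so it is optimal.
\end{proof}

\section{General Linear Programs}\label{sec:general}

\subsection{Primal Solutions}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Apply Lemma~\ref{lem:pad} and Theorem~\ref{thm:core}, and note that
$(m+2n)n=O(mn+n^{2.5})$.
\end{proof}

\subsection{Dual Solutions}

\begin{fact}[\cite{LMP13,CLM15}]\label{fact:sparsify}
In $\tO(mn+n^{2.5})$ time one can find, with high probability, a matrix $\mF$
with $O(n\log m)$ rows such that $\|\mA y\|_2\le\|\mF y\|_2\le2\|\mA y\|_2$ for
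all $y$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
The matrices $\mA$ and $\mF$ have the same kernel. So fast Gaussian elimination
on $\mF$ \cite{IMH82} finds a column basis of $\mA$ in $\tO(n^{2.5})$ time.
Delete the other columns and recompute $\mF$. Let $V=4\|c\|_1$ and consider
\[
\|c+\mA y\|_1+D\|V\one+\mF y\|_1+D\|V\one-\mF y\|_1 ,
\]
where $D$ is twice the total number of rows in this expression. This is an
$\ell_1$-regression objective whose matrix is anchored by the rows of
$\pm D\mF$. Theorem~\ref{thm:core} minimizes it up to $\delta$. The sum of the
last two terms is smallest when $\|\mF y\|_\infty\le V$. This holds at an
optimum $y^*$ of the original problem, because $\|\mA y^*\|_1\le2\|c\|_1$. So
the computed $y$ is $\delta$-optimal for the original problem.
\end{proof}

\subsection{Application: Discounted Markov Decision Processes}

\begin{proof}[Proof of Theorem~\ref{thm:mdp}]
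As in \cite{BLL21}, we use the reduction of \cite[Appendix B]{SWWY18}. After the
rewards are scaled to $[-1,1]$, it obtains a $\delta$-optimal policy from one
$\ell_1$-regression with $2|S||A|+1$ rows and $|S|$ columns, whose entries and
inverse accuracy are polynomial in $|S|M/((1-\gamma)\delta)$. Apply
Theorem~\ref{thm:l1}.
\end{proof}

\appendix

\section{Matrix Data Structures}\label{app:matrix}

\begin{lemma}\label{lem:matrixds}
For any $\mA$, the sampler and the solver of \textsc{PathFollowing} can be
implemented with $\tO(mn)$ preprocessing and $\tO(Ln)$ amortized time per
iteration and per solve, with high probability.
\end{lemma}

\begin{proof}
We draw, once, a JL matrix $\mGam_0$ and independent uniform thresholds
$U_1,\dots,U_m\in[0,1]$. To reuse them safely, we compare the algorithm with an
\emph{ideal run}. In the ideal run, samples have exactly their prescribed
distributions, and a solve returns a Gaussian vector with mean $\mM^{-1}r$ and
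covariance $e^{-4k}\mM^{-1}$. With high probability these are valid answers, so
Section~\ref{sec:path} applies to the ideal run. This run is independent of
$\mGam_0$ and $U$. We first analyze the data structures on its states, and then
couple it with the real run.

\emph{Sampler.} Build a balanced binary tree on the rows. A node stores
$\sum_i\mGam_0e_i\,a_i^\top/\oz_i$, summed over the rows $i$ below it. A change
of $\oz_i$ costs $\tO(n)$. By Fact~\ref{fact:jl}, multiplying the stored matrix
by $h$ estimates the sum of $v_i^2$ below the node within a factor $1\pm\eps$.
Walk down from the root, choosing each child with probability proportional to
its estimate. This takes $\tO(n)$ time and reaches $i$ with a known probability
$\nu_i\ge v_i^2/(2\|v\|_2^2)$.

\emph{Preconditioner.} Split the run into epochs of $2^J$ iterations, where
$\sqrt n\le2^J<2\sqrt n$, and number the iterations of an epoch from $0$. For
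$t>0$ let $2^j$ be the largest power of two dividing $t$, and call $t-2^j$ the
\emph{parent} of $t$. Let $C_t$ be the set of rows for which $\log w_i$ or
$\log z_i$ differs by more than $1/k$ between $t$ and its parent. Define
$(\widehat w_i,\widehat z_i)$ at time $t$ to be $(w_i,z_i)$ if $t=0$ or
$i\in C_t$, and to be its value at the parent otherwise. Each $t$ has at most
$J$ ancestors, so the logarithmic errors are at most $J/k\le0.1$. Put
\[
\mP_t=\sum_{i:\ U_i\le K\widehat w_i}
\max\{\widehat w_i,1/K\}\,\frac{a_ia_i^\top}{\widehat z_i^{\,2}} .
\]
Then $\E\mP_t\approx_{0.3}\mH$. Since $\rho\le1$, each term with
$K\widehat w_i<1$ is at most $(2/K)\mH$, and the other terms are not random. By
Fact~\ref{fact:bern}, $\mP_t\approx_1\mH$ with high probability.

We maintain the list of rows with $U_i\le2K\ow_i$. It contains all rows of
$\mP_t$, and has length $O(KN)$ with high probability. We evaluate these rows at
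$t$ and at its ancestors, using the stored values of $y$ and $\mu$. This finds
the terms of $\mP_t$ in $\tO(n^2)$ time.

Few terms differ from those of the parent. For $i\in C_t$, follow the steps from
the parent until $\log w_i$ or $\log z_i$ first differs from its starting value
by more than $1/k$. During these steps $w_i$ stays within a factor $2$, and
$\sum\sigma_i=\Omega(1/k)$. The same holds going backwards from $t$. By
Cauchy--Schwarz and \eqref{eq:sigma},
\[
\sum_{i\in C_t}\big(w_i^{(t-2^j)}+w_i^{(t)}\big)
=O\Big(k^22^j\sum_{\text{the $2^j$ steps}}\|\sigma\|_w^2\Big)\le4^j .
\]
By the Chernoff bound, $O(K4^j)=\tO(n)$ terms differ. So the Woodbury identity
gives $\mP_t^{-1}$ from the inverse at the parent. With Fact~\ref{fact:mm}
applied to blocks of side $\min\{n,4^j\}$, this takes $\tO(n^22^j)$ time. Each
$j$ occurs at most $2^{J-j}$ times per epoch, and $\mP_0^{-1}$ is computed from
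scratch. An epoch therefore costs $\tO(n^{2.5})$, which is $\tO(n^2)$ per
iteration.

\emph{Solver.} We have $\mP_t\approx_2\mM=\mB^\top\mW\mR\mB$. So $O(k)$ terms of
the series $\frac18\sum_{j\ge0}(\mI-\mP_t^{-1}\mM/8)^j\mP_t^{-1}$ give a
symmetric operator $\mY\approx_{e^{-6k}}\mM^{-1}$, which can be applied in
$\tO(Ln)$ time. For a fresh standard Gaussian vector $\gamma$, return
\[
\mY\big(r+e^{-2k}\mB^\top(\mW\mR)^{1/2}\gamma\big).
\]

\emph{Coupling.} This answer is Gaussian with mean $\mY r$ and covariance
$e^{-4k}\mY\mM\mY$. Its relative entropy with respect to the ideal answer is
$O(ne^{-12k}+e^{4k}e^{-12k}\|r\|_{\mM^{-1}}^2)=O(e^{-6k})$. By Pinsker's
inequality, the two answers can be coupled to agree except with probability
$O(e^{-3k})$. Whenever the estimates in the tree are correct, the rejection step
in the proof of Theorem~\ref{thm:core} gives exactly the prescribed
distribution, whatever $\nu$ is. Given $\mGam_0$ and $U$, couple the two runs one
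operation at a time. With high probability they agree throughout.
\end{proof}

\section{Graph Data Structures}\label{app:graph}

We use two published tools, on which \cite{BLL21} also relies.

\begin{fact}[\cite{ST04}]\label{fact:sdd}
A positive definite, diagonally dominant system $\mM h=r$ with $E$ nonzero
entries can be solved to relative error $\alpha$ in $\|\cdot\|_{\mM}$ in
$\tO(E\log(1/\alpha))$ time, with high probability.
\end{fact}

\begin{fact}[{\cite[Section 4.1]{BBG22}}]\label{fact:exp}
For some $\phi=\Theta(\log^{-4}m)$, one can maintain a partition of the edges of
an unweighted graph into subgraphs of conductance at least $\phi$ that have
$\tO(n)$ vertices in total. Edge insertions and deletions take $\tO(1)$
amortized time. This holds with high probability against an adaptive adversary.
\end{fact}

\begin{lemma}\label{lem:graphds}
If $\mA$ is graphic and $\Lambda\le m^{O(1)}$, the sampler and the solver can be
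implemented with $\tO(m)$ preprocessing and $\tO(L+n\Lambda)$ amortized time per
iteration and per solve, with high probability.
\end{lemma}

\begin{proof}
The matrix $\mM$ is diagonally dominant with $O(L)$ nonzero entries, so
Fact~\ref{fact:sdd} gives the solver.

For the sampler, view the rows as edges, using an extra vertex $0$ with $h_0=0$.
Merge all rows with endpoints $a,b$ into one edge of weight
$\omega_{ab}=\sum_i(\alpha_i/\oz_i)^2$, and keep the summands in a tree of
partial sums. Put the edge in class $j$ if $2^j\le\omega_{ab}<2^{j+1}$. We have
$1/m\le z\le N+\|s\|_1$, and $\|s\|_1=O(N+mW/\mu)$ by Lemma~\ref{lem:final}. So
there are $\tO(\Lambda)$ classes. Apply Fact~\ref{fact:exp} to each.

Given $h$, let $h_X$ be its degree-weighted mean on the subgraph $X$. Give a
vertex $a$ of a subgraph $X$ of class $j$ the score $2^j\deg_X(a)(h_a-h_X)^2$.
All scores can be computed in $\tO(n\Lambda)$ time. By Cheeger's inequality,
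their sum $\Sigma$ is at most $2\phi^{-2}\|v\|_2^2$. To draw a row, pick a pair
$(X,a)$ in proportion to its score, then a uniform edge $ab$ of $X$ at $a$, and
then a row of that edge in proportion to $(\alpha_i/\oz_i)^2$. This takes
$\tO(1)$ time, and
\[
\nu_i=\frac{2^j\big((h_a-h_X)^2+(h_b-h_X)^2\big)}{\Sigma}\cdot
\frac{(\alpha_i/\oz_i)^2}{\omega_{ab}}
\ge\frac{v_i^2}{4\Sigma}\ge\frac{\eps^3v_i^2}{\|v\|_2^2}.\qedhere
\]
\end{proof}

\end{document}
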